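\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand*{\C}{\mathcal C}
\newcommand*{\D}{\mathcal D}
\newcommand*{\U}{\mathcal U}
\newcommand*{\YD}{\mathcal{YD}}
\newcommand*{\MM}{\mathcal M}
\newcommand*{\g}{\mathfrak g}
\newcommand*{\fk}{\mathfrak k}
\newcommand*{\gL}{\mathfrak g_{\mathrm{Lie}}}
\newcommand*{\bpi}{\overline{\pi}}
\newcommand*{\kk}{\Bbbk}
\newcommand*{\ZZ}{\mathbb Z}
\newcommand*{\NN}{\mathbb N}
\newcommand*{\II}{\mathbf I}
\newcommand*{\Id}{\operatorname{Id}}
\newcommand*{\im}{\operatorname{im}}
\newcommand*{\Set}{\mathbf{Set}}
\newcommand*{\Vect}{\mathbf{Vect}_{\kk}}
\newcommand*{\ot}{\otimes}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

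\title[Braidings on generalized Yetter-Drinfel$'$d modules]{Exact criteria for braidings on generalized Yetter-Drinfel$'$d modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebed and Wagemann obtained solutions of the Yang-Baxter equation from generalized Yetter-Drinfel$'$d modules, under a sufficient condition on a connecting morphism. We give a weaker condition which is necessary and sufficient in every additive symmetric monoidal category, and an exact condition for sets. We then answer their question of whether these solutions form the braiding of some pre-tensor structure, with an arbitrary associator. For twisted representations of a non-empty crossed module of shelves or racks they never do. For a crossed module of Leibniz algebras, over any field, they do precisely when they reduce to the flip. For untwisted representations of a crossed module of racks both answers occur: a finite orbit is an obstruction, whereas free racks admit an exotic braided pre-tensor structure.
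\end{abstract}

\keywords{Yang-Baxter equation, Yetter-Drinfel$'$d module, braided system, crossed module, rack, Leibniz algebra, pre-tensor category, pentagon equation}
\subjclass[2020]{16T25, 18M15, 17A32, 20N02}

\maketitle

\section{Introduction}

Many solutions of the \emph{Yang-Baxter equation} (YBE) come from one formula,
\begin{equation}\label{eqn:sigma}
\sigma_{M,N}\colon M\ot N\to N\ot M,\qquad m\ot n\mapsto n_{(0)}\ot m\ast\pi(n_{(1)}).
\end{equation}
Here an object $A$ acts on $M$, an object $C$ coacts on $N$, and $\pi\colon C\to A$ connects the two. Yetter-Drinfel$'$d modules \cite{Yetter}, shelves, and P.~Bantay's representations of crossed modules of groups \cite{Bantay} all fit this pattern. V.~Lebed and F.~Wagemann \cite{LW} placed these examples in the category $\YD_A^C$ of \emph{generalized Yetter-Drinfel$'$d} (GYD) \emph{modules} over a braided system $(C,A)$, and added new ones coming from crossed modules of shelves and of Leibniz algebras. Their work leaves two problems.

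\begin{description}
\item[Problem 1] For which $\pi$ do the maps \eqref{eqn:sigma} satisfy the YBE? The main theorem of \cite{LW} gives a sufficient condition, recalled in \eqref{eqn:LW} below.
\item[Problem 2] When are these maps the braiding of a tensor category, or at least of a \emph{pre-tensor} category, where no unit is required? For the tensor products constructed in \cite{LW} for shelves and Leibniz algebras, they are in general not even morphisms. The closing question of that paper asks whether another structure would work.
\end{description}

Section~\ref{sec:GYD} solves Problem~1 in all additive categories and in the category $\Set$ of sets (Theorem~\ref{thm:main}). In the category $\Vect$ of vector spaces over a field $\kk$, the answer is the inclusion
\[
(\Lambda-\Lambda')\big(C\ot\ker(\sigma_{C,C}-\Id)\big)\subseteq A\ot\im(\sigma_{A,A}-\Id),
\]
where $\Lambda,\Lambda'\colon C^{\ot3}\to A^{\ot3}$ are explicit maps built from $\pi$. Our condition is sufficient in any symmetric monoidal category, and it is strictly weaker than that of \cite{LW}.

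Sections~\ref{sec:Cat}--\ref{sec:Lei} deal with Problem~2. We allow any action and coaction on $M\ot N$ and any associator, and we do not ask $\sigma$ to be invertible. The results are as follows.
\begin{itemize}
\item On the whole category $\YD_A^C$, the maps $\sigma$ are categorical only in an explicitly described degenerate case (Theorem~\ref{thm:cat}).
\item On twisted representations of a non-empty crossed module of shelves or racks they are never categorical (Theorem~\ref{thm:shelf}).
\item On representations of a crossed module of Leibniz algebras they are categorical if and only if they are the flips (Theorem~\ref{thm:Lei}).
\end{itemize}
The last two statements answer the question of \cite{LW} for all the categories named in it. The obstruction is one of degree: the hexagon axioms equate a map involving $\pi$ once with a map involving it twice.

One might expect the same obstruction for untwisted representations of a crossed module of racks, where $\sigma$ is invertible. It does apply if one requires a unit, or if there is a finite orbit (Theorem~\ref{thm:shelf}). In general it fails: for a class of infinite racks including the free ones, we construct a braided pre-tensor structure whose braiding is exactly $\sigma$ (Theorem~\ref{thm:exotic}). For this additional category our two results do not cover all infinite racks; see Remark~\ref{rmk:gap}.

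Let us mention the closest earlier work besides \cite{LW}. D.~Hobst and B.~Pareigis \cite{HP} described the braidings on a category of entwined modules, with a given monoidal structure, by maps $C\ot C\to A\ot A$. For crossed modules of groups the answer to Problem~2 is positive \cite{Bantay}; see \cite{Aubril} for a recent account. Taking determinants in the hexagon axioms, as we do for finite orbits, is the method behind C.~Vafa's theorem \cite{Vafa} and its extension by P.~Etingof \cite{Etingof}. The correspondence between solutions of the pentagon equation and pre-tensor structures on $\Vect$ or $\Set$, which underlies Theorem~\ref{thm:exotic}, is explained in \cite[\S7]{Davydov}, \cite[\S3.1]{DR} and \cite[\S3.7]{DK}.

\section{Generalized Yetter-Drinfel$'$d modules}\label{sec:GYD}

Let $(\C,\ot,\II)$ be a symmetric strict monoidal category. We write $V$ for $\Id_V$. Formulas with elements are shorthand for composites of morphisms and symmetries of $\C$. The \emph{colored YBE} on $U\ot V\ot W$ is
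\begin{equation}\label{eqn:cYBE}\tag{cYBE}
(\sigma_{V,W}\ot U)(V\ot\sigma_{U,W})(\sigma_{U,V}\ot W)=(W\ot\sigma_{U,V})(\sigma_{U,W}\ot V)(U\ot\sigma_{V,W}).
\end{equation}

\begin{definition}[GYD modules, \cite{LW}]
A \emph{braided system} $(C,A)$ consists of two objects and morphisms $\sigma_{C,C}$, $\sigma_{A,A}$, $\sigma_{C,A}$ satisfying \eqref{eqn:cYBE} on $C^{\ot i}\ot A^{\ot(3-i)}$ for $0\le i\le3$. A \emph{GYD module} over it is an object $M$ with morphisms $\rho\colon M\ot A\to M$ and $\delta\colon M\to M\ot C$ such that
\begin{align}
\rho(\rho\ot A)(M\ot\sigma_{A,A})&=\rho(\rho\ot A),\label{eqn:mod}\\
(M\ot\sigma_{C,C})(\delta\ot C)\delta&=(\delta\ot C)\delta,\label{eqn:comod}\\
(\rho\ot C)(M\ot\sigma_{C,A})(\delta\ot A)&=\delta\rho.\label{eqn:YD}
\end{align}
These modules, with the morphisms respecting $\rho$ and $\delta$, form the category $\YD_A^C$.
\end{definition}

We use the notations $\rho(m\ot a)=m\ast a$, $\delta(m)=m_{(0)}\ot m_{(1)}$, $(\delta\ot C)\delta(m)=m_{(0)}\ot m_{(1)}\ot m_{(2)}$, and $\sigma_{C,A}(x\ot a)=\widetilde a\ot\widetilde x$. Fix any morphism $\pi\colon C\to A$. The maps \eqref{eqn:sigma} are then natural in $M$ and $N$. Define $\Lambda,\Lambda'\colon C^{\ot3}\to A^{\ot3}$ by
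\[
\Lambda(x\ot y\ot z)=\pi(y)\ot\pi(x)\ot\pi(z),\qquad
\Lambda'(x\ot y\ot z)=\widetilde{\pi(z)}\ot\pi(y)\ot\pi(\widetilde x),
\]
where $\sigma_{C,A}$ is applied to $x\ot\pi(z)$. The hypothesis of \cite[Theorem~1]{LW} is that
\begin{equation}\label{eqn:LW}
(A\ot\sigma_{A,A}^{\alpha_1})\,\Lambda'\,(C\ot\sigma_{C,C}^{\gamma_1})=(A\ot\sigma_{A,A}^{\alpha_2})\,\Lambda\,(C\ot\sigma_{C,C}^{\gamma_2})
\end{equation}
for some integers $\alpha_1,\alpha_2,\gamma_1,\gamma_2\ge0$.

\begin{definition}[Admissible connecting morphisms]
A \emph{test pair} consists of morphisms $u\colon X\to Y\ot C^{\ot2}$ and $v\colon Z\ot A^{\ot2}\to W$ with $(Y\ot\sigma_{C,C})u=u$ and $v(Z\ot\sigma_{A,A})=v$. For $\Gamma\colon C^{\ot3}\to A^{\ot3}$, let $\Gamma^{u,v}$ be the composite
\begin{align*}
Z\ot C\ot X&\xrightarrow{\,u\,}Z\ot C\ot Y\ot C^{\ot2}\simeq Y\ot Z\ot C^{\ot3}\\
&\xrightarrow{\,\Gamma\,}Y\ot Z\ot A^{\ot3}\simeq Y\ot A\ot Z\ot A^{\ot2}\xrightarrow{\,v\,}Y\ot A\ot W.
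\end{align*}
The first symmetry moves $Y$ to the front, and the second moves the first copy of $A$ past $Z$. We call $\pi$ \emph{admissible} if $\Lambda^{u,v}=(\Lambda')^{u,v}$ for all test pairs.
\end{definition}

Condition \eqref{eqn:LW} implies admissibility, since $u$ and $v$ absorb the powers of $\sigma_{C,C}$ and $\sigma_{A,A}$. In $\Vect$, put
\[
K=\ker(\sigma_{C,C}-\Id),\qquad J=\im(\sigma_{A,A}-\Id),\qquad Q=A^{\ot2}/J.
\]
In any test pair, $u$ lands in $Y\ot K$ and $v$ kills $Z\ot J$. The inclusion of $K$ and the projection onto $Q$ themselves form a test pair, with $Y=Z=\kk$. So admissibility means
\begin{equation}\label{eqn:adm}
(\Lambda-\Lambda')(C\ot K)\subseteq A\ot J.
\end{equation}
In $\Set$, let $\sim$ be the equivalence relation on $A^2$ generated by $(a,b)\sim\sigma_{A,A}(a,b)$. Call a sequence $(x_i)_{i\ge0}$ in $C$ a \emph{chain} if $\sigma_{C,C}$ fixes every pair $(x_{i+1},x_i)$.

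\begin{theorem}[Exact criterion for the YBE]\label{thm:main}
Take a braided system $(C,A)$ in $\C$ and a morphism $\pi\colon C\to A$.
\begin{enumerate}
\item If $\pi$ is admissible, then the maps \eqref{eqn:sigma} satisfy \eqref{eqn:cYBE} on all triples of GYD modules.
\item Suppose that $\C$ is additive, with $\ot$ additive in each variable. If $\sigma_{P,P}$ satisfies the YBE for every GYD module $P$, then $\pi$ is admissible.
\item In $\Vect$ there is a single GYD module $P$, independent of $\pi$, such that the YBE for $\sigma_{P,P}$ is equivalent to \eqref{eqn:adm}. It is finite-dimensional if $A$ and $C$ are.
\item In $\Set$, equation \eqref{eqn:cYBE} holds on all triples of GYD modules if and only if $\Lambda(x_0,z_1,z_0)$ and $\Lambda'(x_0,z_1,z_0)$ have the same image in $A\times(A^2/{\sim})$ for all chains $(x_i)$ and $(z_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take GYD modules $L,M,N$. The two sides of \eqref{eqn:cYBE} send $l\ot m\ot n$ to
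\begin{align}
&n_{(0)}\ot m_{(0)}\ast\pi(n_{(1)})\ot\big(l\ast\pi(m_{(1)})\big)\ast\pi(n_{(2)}),\label{eqn:left}\\
&n_{(0)}\ot m_{(0)}\ast\widetilde{\pi(n_{(2)})}\ot\big(l\ast\pi(n_{(1)})\big)\ast\pi(\widetilde{m_{(1)}}).\label{eqn:right}
\end{align}
For the second expression we used \eqref{eqn:YD} to compute $\delta(m\ast\pi(n_{(2)}))$. By \eqref{eqn:mod} and \eqref{eqn:comod}, the morphisms $u=(\delta_N\ot C)\delta_N$ and $v=\rho_L(\rho_L\ot A)$ form a test pair. Expressions \eqref{eqn:left} and \eqref{eqn:right} arise from
\[
\Lambda^{u,v},\ (\Lambda')^{u,v}\colon L\ot C\ot N\to N\ot A\ot L
\]
by the same operation: feed $m_{(1)}$ into the input $C$, and let the output $A$ act on $m_{(0)}$. They thus coincide when $\pi$ is admissible.

(2) Given a test pair $(u,v)$, consider the objects
\[
L=Z\oplus(Z\ot A)\oplus W,\quad M=C\oplus\II\oplus(C\ot A)\oplus A,\quad N=X\oplus(Y\ot C)\oplus Y.
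\]
We list the non-zero components of their actions and coactions.
\begin{itemize}
\item On $L$, the action maps $Z\ot A$ identically to the second summand, and maps $(Z\ot A)\ot A$ to $W$ by $v$.
\item On $N$, the coaction maps $X$ to $(Y\ot C)\ot C$ by $u$, and maps the second summand identically to $Y\ot C$.
\item On $M$, the action maps $C\ot A$ and $\II\ot A$ identically to the third and fourth summands. The coaction maps $C$ identically to $\II\ot C$, and maps the third summand to $A\ot C$ by $\sigma_{C,A}$.
\end{itemize}
For $L$ the only non-trivial axiom is \eqref{eqn:mod}, and for $N$ it is \eqref{eqn:comod}. They hold because $(u,v)$ is a test pair. For $M$, acting twice or coacting twice gives zero. Both sides of \eqref{eqn:YD} equal $\sigma_{C,A}$ on the first summand of $M$, and vanish on the others. So $L,M,N$ are GYD modules.

The YBE on $P=L\oplus M\oplus N$ implies \eqref{eqn:cYBE} on $L\ot M\ot N$, by naturality. The components of \eqref{eqn:left} and \eqref{eqn:right} going from $Z\ot C\ot X$ to $Y\ot A\ot W$ are exactly $\Lambda^{u,v}$ and $(\Lambda')^{u,v}$. Hence these morphisms are equal.

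(3) Apply the construction above to the test pair given by $K$ and $Q$, and use (1).

(4) Iterating the coaction on an element of a GYD module produces a chain, by \eqref{eqn:comod}. The double action is constant on $\sim$-classes, by \eqref{eqn:mod}. Thus the stated condition makes \eqref{eqn:left} and \eqref{eqn:right} equal.

Conversely, let $T$ be the monoid generated by $A$, with relations $ab=a'b'$ whenever $(a,b)\sim(a',b')$. It is graded by length, with $A$ in degree $1$ and $A^2/{\sim}$ in degree $2$. Applying $\sigma_{C,A}$ letter by letter gives a map $C\times T\to T\times C$, $(x,w)\mapsto(\widetilde w,\widetilde x)$. It is well defined by \eqref{eqn:cYBE} on $C\times A\times A$. Let $P$ be the set of pairs formed by a chain and an element of $T$, and put
\[
\big((x_i),w\big)\ast a=\big((x_i),wa\big),\qquad
\delta\big((x_i),w\big)=\Big(\big((x_{i+1}),\widetilde w\big),\ \widetilde{x_0}\Big),
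\]
where $w$ is moved across $x_0$. Axioms \eqref{eqn:mod} and \eqref{eqn:YD} hold by construction. Axiom \eqref{eqn:comod} holds because moving $w$ across $(x_1,x_0)$ commutes with $\sigma_{C,C}$, by \eqref{eqn:cYBE} on $C\times C\times A$. Now evaluate \eqref{eqn:left} and \eqref{eqn:right} on $l=m=((x_i),1)$ and $n=((z_i),1)$. The $T$-coordinates of the last two factors are the images of $\Lambda(x_0,z_1,z_0)$ and $\Lambda'(x_0,z_1,z_0)$ in $A\times(A^2/{\sim})$.
\end{proof}

If $\sigma_{C,C}$ and $\sigma_{A,A}$ are idempotent linear maps, then \eqref{eqn:adm} is condition \eqref{eqn:LW} with all exponents equal to $1$. In general \eqref{eqn:LW} is strictly stronger than admissibility, both in $\Vect$ and in $\Set$.

\begin{example}[A Hecke-type system]
Take a group $G$ with at least three elements, and $q\in\kk\setminus\{0,-1\}$. Put $C=A=\kk G$, $\pi=\Id$, and, on group elements,
\begin{gather*}
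\sigma_{C,C}(y\ot z)=z\ot z,\qquad\sigma_{C,A}(x\ot a)=a\ot a^{-1}xa,\\
\sigma_{A,A}(a\ot b)=1\ot ab+q\,(ab\ot1-a\ot b).
\end{gather*}
The last map is a Yang-Baxter operator of D\u{a}sc\u{a}lescu and Nichita \cite{DN}. It preserves the product $\mu$, and one gets a braided system (cf.~\cite{BN}). The space $K$ is spanned by the $z\ot z$. Since $\sigma_{A,A}$ acts on $\ker\mu$ as $-q$, we have $J=\ker\mu$. Thus
\[
(\Lambda-\Lambda')(x\ot z\ot z)=z\ot(x\ot z-z\ot z^{-1}xz)\in A\ot J,
\]
and $\pi$ is admissible. Modulo the tensors having a factor $1$, the map $\sigma_{A,A}$ is the scalar $-q$. So \eqref{eqn:LW} would make $x\ot z$ proportional to $z\ot z^{-1}xz$ modulo such tensors. This is false when $1,x,z$ are distinct.
\end{example}

\begin{example}[A dihedral system]
Take $C=A=\ZZ/3$ in $\Set$, $\pi=\Id$, and let all three maps be $(x,y)\mapsto(y,-x-y)$. This is a braided system of the second kind associated with a shelf in \cite[\S3]{LW}. The fixed pairs are the $(z,z)$, and $\Lambda(x,z,z)=(z,x,z)$, $\Lambda'(x,z,z)=(z,z,-x-z)$. So $\pi$ is admissible.

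The linearized system is not admissible. Indeed, writing $e_i$ for the basis vectors, $\omega=\sum_ie_i\ot e_{i+1}$ lies in $K$. The coefficients of $e_0$ in the first factor of $\Lambda(e_1\ot\omega)$ and $\Lambda'(e_1\ot\omega)$ are $e_1\ot e_1$ and $e_2\ot e_2$, which differ modulo $J$. Hence the YBE holds for all set-theoretic GYD modules, but fails for a finite-dimensional linear one. Condition \eqref{eqn:LW} is preserved by linearization, so it fails in $\Set$ as well.
\end{example}

\section{Categorical aspects}\label{sec:Cat}

From now on $\C$ is $\Vect$ or $\Set$.

\begin{definition}[Categorical braidings]
Let $\D$ be a full subcategory of $\YD_A^C$. A \emph{lifted pre-tensor structure} on $\D$ consists of
\begin{itemize}
\item a bifunctor $\ot$ on $\D$ which, on underlying objects and morphisms, is the tensor product of $\C$;
\item natural isomorphisms $\alpha_{L,M,N}\colon(L\ot M)\ot N\to L\ot(M\ot N)$ in $\D$ satisfying the pentagon axiom.
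\end{itemize}
We say that $\sigma$ is \emph{categorical on} $\D$ if, for some such structure, the maps \eqref{eqn:sigma} are morphisms of $\D$ and satisfy the hexagon axioms
\begin{align}
\alpha_{M,N,L}\,\sigma_{L,M\ot N}\,\alpha_{L,M,N}&=(M\ot\sigma_{L,N})\,\alpha_{M,L,N}\,(\sigma_{L,M}\ot N),\tag{H1}\label{H1}\\
\alpha^{-1}_{N,L,M}\,\sigma_{L\ot M,N}\,\alpha^{-1}_{L,M,N}&=(\sigma_{L,N}\ot M)\,\alpha^{-1}_{L,N,M}\,(L\ot\sigma_{M,N}).\tag{H2}\label{H2}
\end{align}
\end{definition}

The first requirement is what makes \eqref{eqn:sigma} a candidate for a braiding. Nothing is assumed about the action and the coaction on $M\ot N$. Our control over the unknown associator comes from its naturality, through the next two lemmas.

For a linear GYD module $M$, endow $M\ot\kk[t]/(t^2)$ with the action and coaction of $M$. Multiplying the action by $t$ gives a module $M^\rho$, and multiplying the coaction by $t$ gives a module $M^\delta$. Both are GYD modules, since \eqref{eqn:mod}--\eqref{eqn:YD} are homogeneous in $\rho$ and in $\delta$. In $\Set$, define $M^\rho$ and $M^\delta$ in the same way on $M\times\NN$, with $t(m,i)=(m,i+1)$. In all cases $t$ is an endomorphism of the new module.

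\begin{lemma}[Rescaling]\label{l:scale}
Suppose that $\sigma$ is categorical on $\D$, and take $L,M,N\in\D$.
\begin{enumerate}
\item In $\Vect$, if $L^\rho\in\D$ then $\sigma_{L,M\ot N}=0$, and if $N^\delta\in\D$ then $\sigma_{L\ot M,N}=0$.
\item In $\Set$, if $L^\rho\in\D$ or $N^\delta\in\D$, then $L\times M\times N$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Write \eqref{H1} for $(L^\rho,M,N)$. The associators and their inverses commute with $t$, by naturality. For any $P$, the map $\sigma_{L^\rho,P}$ is $t$ times the evident extension of $\sigma_{L,P}$. So the right-hand side factors through $t^2$, and therefore so does $\sigma_{L^\rho,M\ot N}$. In $\Vect$ this gives $t\,\sigma_{L,M\ot N}=0$, that is, $\sigma_{L,M\ot N}=0$. In $\Set$, the map $\sigma_{L^\rho,M\ot N}$ sends elements with $\NN$-coordinate $0$ to elements with $\NN$-coordinate $1$, which are not in the image of $t^2$. So no such elements exist. For $N^\delta$, use \eqref{H2} in the same way.
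\end{proof}

\begin{lemma}[Triangularity]\label{l:tri}
Take a lifted pre-tensor structure on $\D$ in $\Vect$. Suppose that $\alpha$ is one and the same scalar $\lambda\ne0$ on all triples of objects from a class $\mathcal T\subseteq\D$. Let $L,M,N$ have finite increasing filtrations by subobjects in $\D$, with successive quotients in $\mathcal T$. Filter $L\ot M\ot N$ by \emph{level}, the part of level at most $n$ being the sum of the $L_i\ot M_j\ot N_k$ with $i+j+k\le n$. Then $\alpha_{L,M,N}^{\pm1}-\lambda^{\pm1}\Id$ lowers the level by at least one.
\end{lemma}

\begin{proof}
By naturality, $\alpha^{\pm1}$ preserves $L_i\ot M_j\ot N_k$ and induces $\lambda^{\pm1}$ on its quotient $(L_i/L_{i-1})\ot(M_j/M_{j-1})\ot(N_k/N_{k-1})$. The kernel of the quotient map has level less than $i+j+k$.
\end{proof}

\begin{theorem}[Exact criterion for a categorical braiding]\label{thm:cat}
In $\Vect$, the family $\sigma$ is categorical on $\YD_A^C$ if and only if
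\begin{equation}\label{eqn:degen}
(\pi\ot\pi)(C\ot C)\subseteq J\qquad\text{and}\qquad(\pi\ot\pi)(K)=0.
\end{equation}
In this case both sides of \eqref{eqn:cYBE} vanish on all GYD modules. In $\Set$, it is not categorical as soon as a non-empty GYD module exists.
\end{theorem}

\begin{proof}
The assertion for sets follows from Lemma~\ref{l:scale}.

Suppose that \eqref{eqn:degen} holds. Endow every $M\ot N$ with the zero action and coaction, and take the identity associator. The maps $\sigma$ are then morphisms, and the left-hand sides of \eqref{H1} and \eqref{H2} vanish. The right-hand sides send $l\ot m\ot n$ to
\begin{equation}\label{eqn:rhs}
m_{(0)}\ot n_{(0)}\ot(l\ast\pi(m_{(1)}))\ast\pi(n_{(1)})\quad\text{and}\quad n_{(0)}\ot l\ast\pi(n_{(1)})\ot m\ast\pi(n_{(2)}).
\end{equation}
These vanish by the first and the second condition respectively. The first condition also kills \eqref{eqn:left} and \eqref{eqn:right}.

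Conversely, suppose that $\sigma$ is categorical. By Lemma~\ref{l:scale}, the right-hand sides of \eqref{H1} and \eqref{H2} always vanish. Let $\mathcal T$ be the class of modules with zero action and coaction. They form a copy of $\Vect$, so on $\mathcal T$ the associator is a scalar $\lambda\ne0$.

Take the modules $L=\kk\oplus A\oplus Q$ and $N=K\oplus C\oplus\kk$ from the proof of Theorem~\ref{thm:main}(3), giving their summands the levels $2,1,0$. Take also $L'=L/Q=\kk\oplus A$ and $N'=C\oplus\kk\subseteq N$, with levels $1,0$. The actions and coactions lower levels by one, so each map $\sigma$ between these modules lowers the level by two.

Consider \eqref{H1} for $(L,N',N')$ and \eqref{H2} for $(L',L',N)$. In both cases the top level is $4$. By Lemma~\ref{l:tri}, the associator on the right-hand side can be replaced with the scalar $\lambda^{\pm1}$, since the error lowers the level by at least five. Hence the corresponding expressions \eqref{eqn:rhs} vanish. The first one, on $1\ot x\ot y$, gives $\pi(x)\ot\pi(y)=0$ in $Q$. The second one, on $1\ot1\ot\omega$ with $\omega\in K$, gives $(\pi\ot\pi)(\omega)=0$.
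\end{proof}

\begin{remark}
In \cite[\S5]{LW}, the maps $\sigma$ are said to braid the categories of non-normalized modules over a Hopf algebra or a crossed module of groups. By Theorem~\ref{thm:cat}, these statements must be restricted to normalized modules. For instance, a non-normalized module over the Hopf algebra $\kk$ is a space with two commuting operators $e$ (action) and $f$ (coaction). For the tensor product used there, \eqref{H1} reads $f\ot f\ot e=f\ot f\ot e^2$.
\end{remark}

\section{Representations of a crossed module of shelves}\label{sec:Shelf}

A \emph{shelf} is a set $S$ with an operation satisfying $(a\lhd b)\lhd c=(a\lhd c)\lhd(b\lhd c)$. It is a \emph{rack} if all the maps $a\mapsto a\lhd b$ are bijective. A \emph{crossed module of shelves} \cite{CW,LW} amounts to a shelf $S$, a set $R$ with an action satisfying $(x\cdot s)\cdot s'=(x\cdot s')\cdot(s\lhd s')$, and a map $\pi\colon R\to S$ with $\pi(x\cdot s)=\pi(x)\lhd s$. One puts $x\lhd y=x\cdot\pi(y)$ on $R$. For a \emph{crossed module of racks}, $S$ is a rack acting on $R$ by bijections. The associated braided system has $C=R$, $A=S$, and
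\[
\sigma_{C,C}(x,y)=(y,y),\qquad\sigma_{A,A}(s,s')=(s',s\lhd s'),\qquad\sigma_{C,A}(x,s)=(s,x\cdot s).
\]

We keep the notations of \cite{LW}, where $\bullet$ stands for the set-theoretic or the linear setting. The category $\MM^{\rm tw}_\bullet(R,S)$ of \emph{twisted representations} consists of all GYD modules. Its subcategory $\MM_\bullet(R,S)$ of \emph{representations} consists of those whose coaction is an $R$-grading. Thus $M_x\ast s\subseteq M_{x\cdot s}$, and
\[
\sigma(m\ot n)=n\ot m\ast\pi(y)\qquad\text{for }n\in N_y.
\]
For a crossed module of racks, $\MM^{\rm R;tw}_\bullet(R,S)$ and $\MM^{\rm R}_\bullet(R,S)$ are the full subcategories of modules on which $S$ acts by bijections. The set $R$, or its span $\kk R$, is an object of each of these categories.

\begin{theorem}[Obstructions for shelves and racks]\label{thm:shelf}
Suppose that $R$ is non-empty.
\begin{enumerate}
\item For a crossed module of shelves, $\sigma$ is categorical neither on $\MM^{\rm tw}_\bullet(R,S)$ nor on $\MM_\bullet(R,S)$. For a crossed module of racks, it is not categorical on $\MM^{\rm R;tw}_\bullet(R,S)$.
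\item For a crossed module of racks, $\sigma$ is not the braiding of any lifted pre-tensor structure with a unit on $\MM^{\rm R}_\bullet(R,S)$.
\item If moreover $R$ has a finite $S$-orbit, then $\sigma$ is not categorical on $\MM^{\rm R}_\bullet(R,S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each of the three set-theoretic categories contains $R^\rho$ or $R^\delta$, so Lemma~\ref{l:scale} applies. In the linear setting, $\MM^{\rm tw}_\kk(R,S)$ is covered by Theorem~\ref{thm:cat}, since $x\ot x\in K$ for $x\in R$.

Put $P=\kk R$, and suppose that $\sigma$ is categorical on one of the two remaining categories. The category $\MM_\kk(R,S)$ contains $P^\rho$, so $\sigma_{P,P\ot P}=0$. But $P\ot P$ contains a non-zero vector $n$ of some degree $y$, and $\sigma(x\ot n)=n\ot(x\lhd y)\ne0$. The category $\MM^{\rm R;tw}_\kk(R,S)$ contains $P^\delta$, so $\sigma_{P\ot P,P}=0$. But $\sigma(m\ot y)=y\ot m\ast\pi(y)\ne0$ for non-zero $m\in P\ot P$, since $\pi(y)$ acts bijectively.

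For (2) and (3) we treat the linear case. For sets, use $O\times\ZZ$ in place of the module $L$ below, and linearize the maps involved. Given an $S$-orbit $O\subseteq R$, put $M=\kk O$ and $L=M\ot\kk[t^{\pm1}]$, with the action on $L$ multiplied by $t$. For any representation $P$, the isomorphism $\sigma_{L,P}$ is homogeneous of degree $1$ in $t$, and $\sigma_{P,L}$ is homogeneous of degree $0$.

(2) In a braided tensor category with unit $I$ one has $\sigma_{I,L}\sigma_{L,I}=\Id$ \cite[\S2]{JS}. Here this composite has degree $1$ in $t$, and $L\ot I\simeq L\ne0$. This is a contradiction.

(3) Choose $O$ finite, and put $d=|O|^3$. Consider \eqref{H1} for $(L,M,M)$ and \eqref{H2} for $(M,M,L)$. All the maps involved are $\kk[t^{\pm1}]$-linear, by naturality. They are isomorphisms between free modules with basis $O^3$, so their determinants are monomials in $t$. Let $a_1,a_2,a_3$ be the degrees of the determinants of $\alpha_{L,M,M}$, $\alpha_{M,L,M}$, $\alpha_{M,M,L}$. The two hexagons give
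\[
a_3+d+a_1=d+a_2+d,\qquad-a_1-a_3=-a_2.
\]
Hence $d=0$, which is absurd.
\end{proof}

The finiteness hypothesis in (3) cannot be removed.

\begin{theorem}[Exotic braided structures]\label{thm:exotic}
Take a crossed module of racks such that the bijection $\sigma_{R,R}(x,y)=(y,x\lhd y)$ of $R\times R$ has no finite orbits. Then $\sigma$ is categorical on $\MM^{\rm R}_\bullet(R,S)$.
\end{theorem}

The proof rests on a solution of the pentagon equation which carries a braiding without periodic points.

\begin{lemma}[A braided pre-tensor structure on sets]\label{l:pentagon}
There exist a countably infinite set $X$, a bijection $\Phi$ of $X^2$, and a bijection $\beta$ of $X$ without periodic points, with the following property. The product $Y\boxtimes Z=Y\times Z\times X$ and the maps
\begin{align*}
((y,z,a),e,b)&\mapsto(y,(z,e,a'),b'),\quad\text{where }(a',b')=\Phi(a,b),\\
(y,z,a)&\mapsto(z,y,\beta(a))
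\end{align*}
form a braided pre-tensor structure on $\Set$.
\end{lemma}

\begin{proof}
For $n\ge2$, let $X_n$ be the set of pairs $(\chi,w)$ of the following kind. The map $\chi\colon\NN\to\{1,\dots,n\}$ is a coloring in which each color occurs infinitely often. The function $w$ assigns an integer to every two-element subset of $\NN$ whose points have different colors.

Take an interval $B$ of $k$ consecutive colors, $2\le k<n$. One can \emph{restrict} $(\chi,w)$ to $\chi^{-1}(B)$, identified with $\NN$ by the increasing bijection. One can also \emph{merge} the colors of $B$ into one, forgetting $w$ on the pairs which become monochromatic. After renumbering the colors in order, this gives a map
\[
X_n\to X_k\times X_{n-k+1}.
\]
It is a bijection. Indeed, the merged coloring determines $\chi^{-1}(B)$, the restricted one determines $\chi$ on this set, and each value of $w$ is recorded in exactly one of the two factors.

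By iteration, every bracketing of $n$ letters yields a bijection $X_n\simeq X_2^{n-1}$. The coordinate attached to a product $(\cdots)(\cdots)$ in the bracketing is obtained by restricting to the colors occurring in it, and merging the colors within each of its two factors. It does not depend on the order of these operations, because increasing bijections compose.

Start with $X=X_2$, and let $\Phi$ be the change of coordinates on $X_3$ from the bracketing $(12)3$ to $1(23)$. Every bracketed $\boxtimes$-product of sets $Y_1,\dots,Y_n$ is now identified with $Y_1\times\dots\times Y_n\times X_n$. For $n=4$, each edge of the pentagon keeps one coordinate and applies $\Phi$ to the two coordinates of an element of $X_3$ obtained by restriction or merging. So each edge becomes the identity under our identifications, and the pentagon commutes.

Put $\beta(\chi,w)=(3-\chi,w+1)$. This bijection has no periodic points. On $X_3$, the braiding of two adjacent factors exchanges the two corresponding colors and adds $1$ to $w$ on the pairs joining them. The braiding of the first factor with the product of the other two moves color $1$ to the last position, and adds $1$ to $w$ on all pairs joining it to another color. This is the composite of two braidings of adjacent factors, which proves the first hexagon axiom. The second one is its mirror image.

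Finally, replace $X_2$ with the closure of one of its points under $\beta^{\pm1}$ and the coordinates of $\Phi^{\pm1}$. This subset is countably infinite, and it inherits all the identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
We treat sets. For vector spaces, replace products by tensor products, disjoint unions by direct sums, and the auxiliary sets by their spans.

Let $G$ be the group generated by $S$ with relations $ss'=s'(s\lhd s')$. It acts on all objects of $\MM^{\rm R}_\bullet(R,S)$, and $\pi(x\cdot g)=g^{-1}\pi(x)g$ in $G$. Let $O_i$, $i\in I$, be the $G$-orbits in $R$, with chosen points $x_i\in O_i$. They are infinite, since $\sigma_{R,R}$ preserves $O_i\times O_i$. Put $\kappa_i=|O_i|$ and $\kappa_{ij}=\max(\kappa_i,\kappa_j)$. For each cardinal $\kappa$ among the $\kappa_i$, choose one orbit $O(\kappa)$ of that size.

\smallskip\noindent\textbf{1) An auxiliary braided structure.}
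Consider sets in which each element has a \emph{weight}, one of the cardinals $\kappa_i$. The structure of Lemma~\ref{l:pentagon} extends to them if $(y,z,a)$ is given the larger of the weights of $y$ and $z$. Define functors between representations and weighted sets by
\[
E(M)=\bigsqcup_iM_{x_i},\qquad F(Y)=\bigsqcup_\kappa Y_\kappa\times O(\kappa).
\]
Here $M_{x_i}$ has weight $\kappa_i$, and the action and the grading on $F(Y)$ come from the factors $O(\kappa)$. There is a canonical identification $EF=\Id$. Put
\[
M\odot N=F\big(E(M)\boxtimes E(N)\big).
\]
Any bracketed $\odot$-product is then the image under $F$ of the corresponding $\boxtimes$-product. So $F$ transports the associator and the braiding of $\boxtimes$ to a braided pre-tensor structure $\odot$, with a braiding $c$.

The underlying set of $M\odot N$ is the disjoint union of copies of $M_{x_i}\times N_{x_j}$, indexed by
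\[
\Omega=\{(i,j,a,o)\mid i,j\in I,\ a\in X,\ o\in O(\kappa_{ij})\}.
\]
The braiding $c$ covers the bijection $\gamma(i,j,a,o)=(j,i,\beta(a),o)$ of $\Omega$.

\smallskip\noindent\textbf{2) Counting orbits.}
Both $R\times R$ and $\Omega$ project to $I\times I$. The bijections $\sigma_{R,R}$ and $\gamma$ cover the flip of $I\times I$, and all their orbits are infinite. We claim that each has exactly $\kappa_{ij}$ orbits over the unordered pair $\{i,j\}$. For $\gamma$ this is clear. For $\sigma_{R,R}$ it is clear when $\kappa_{ij}$ is uncountable, so it suffices to show that there are infinitely many orbits.

The map $\theta(x)=x\cdot\pi(x)$ satisfies $\pi\theta=\pi$ in $G$ and commutes with the $G$-action. It is a bijection of each $O_i$, with inverse $x\mapsto x\cdot\pi(x)^{-1}$. It has no periodic points, since
\[
\sigma_{R,R}(\theta^px,\theta^qx)=(\theta^qx,\theta^{p+1}x).
\]
Hence $\theta\times\Id$ and $\Id\times\theta$ generate a free action of $\ZZ^2$ on $O_i\times O_j$. Conjugation by $\sigma_{R,R}$ exchanges these two maps, so this action commutes with $\sigma_{R,R}^2$. The stabilizer in $\ZZ^2$ of a $\sigma_{R,R}^2$-orbit acts on that orbit freely and by translations. It is therefore cyclic, and of infinite index. So $\sigma_{R,R}^2$ has infinitely many orbits in $O_i\times O_j$, and the claim follows.

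\smallskip\noindent\textbf{3) Matching the braidings.}
For each unordered pair $\{i,j\}$ fix an ordering $(i,j)$. Choose representatives over $(i,j)$ for the corresponding orbits of $\sigma_{R,R}$ and of $\gamma$, and match them bijectively. Suppose that $(x,y)$ is matched with $(i,j,a,o)$. Choose $g,h\in G$ with $x\cdot g=x_i$ and $y\cdot h=x_j$. For all representations $M,N$, define
\[
\varphi_{M,N}(m,n)=(m\ast g,\ n\ast h,\ a,\ o),\qquad m\in M_x,\ n\in N_y.
\]
This is a natural bijection from $M_x\times N_y$ to the component of $M\odot N$ indexed by $(i,j,a,o)$.

Every pair in $R\times R$ is uniquely of the form $\sigma_{R,R}^k(x,y)$, with $k\in\ZZ$ and $(x,y)$ a representative. The same holds for $\Omega$ and $\gamma$. On the component indexed by $\sigma_{R,R}^k(x,y)$, put $\varphi=c^k\varphi\,\sigma^{-k}$, where in these powers the order of $M$ and $N$ alternates. We obtain natural bijections of underlying sets
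\[
\varphi_{M,N}\colon M\times N\to M\odot N\qquad\text{with}\qquad\varphi_{N,M}\,\sigma_{M,N}=c_{M,N}\,\varphi_{M,N}.
\]
Pull back the action and the grading along $\varphi$. This defines a bifunctor $\ot$, isomorphic to $\odot$, which lifts the Cartesian product. The associator of $\odot$ transports to it, and the braiding $c$ becomes $\sigma$.
\end{proof}

\begin{example}
Theorem~\ref{thm:exotic} applies whenever $G$ acts freely on $R$. Indeed, $\sigma_{R,R}^{2k}$ moves the first coordinate by a product of $k$ generators of $G$. For $k>0$ such a product is non-trivial, because there is a morphism $G\to\ZZ$ sending every generator to $1$. This covers the free racks, with $R=S$ and $\pi=\Id$.

For a permutation rack $R=S\neq\emptyset$, with $x\lhd y=f(x)$ and $\pi=\Id$, one has $\sigma_{R,R}^2=f\times f$. By Theorems~\ref{thm:shelf} and~\ref{thm:exotic}, $\sigma$ is categorical on $\MM^{\rm R}_\bullet(R,R)$ if and only if $f$ has no finite cycle.
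\end{example}

\begin{remark}\label{rmk:gap}
We do not decide whether $\sigma$ is categorical on $\MM^{\rm R}_\bullet(R,S)$ when all $S$-orbits in $R$ are infinite but $\sigma_{R,R}$ has a finite orbit. The infinite dihedral quandle is an example. By Theorem~\ref{thm:shelf}(2), such a structure could not have a unit.
\end{remark}

\section{Representations of a crossed module of Leibniz algebras}\label{sec:Lei}

Let $\g$ be a right Leibniz algebra over an arbitrary field $\kk$. A $\g$-module is a space with an action satisfying $m\ast[g,g']=(m\ast g)\ast g'-(m\ast g')\ast g$. Denote by $\gL$ the Lie algebra obtained from $\g$ by killing the squares $[g,g]$, and by $\U$ its enveloping algebra. Then $\g$-modules are the same as right $\U$-modules.

A \emph{crossed module of Leibniz algebras} amounts to a $\g$-module $(\fk,\cdot)$ and a linear map $\pi\colon\fk\to\g$ with $\pi(k\cdot g)=[\pi(k),g]$. One puts $[k,k']=k\cdot\pi(k')$. A \emph{representation} is a $\g$-module $M$ with a $\g$-linear map $\delta_0\colon M\to M\ot\fk$ such that $(\delta_0\ot\fk)\delta_0=0$; here $\g$ acts on tensor products by the Leibniz rule. By \cite[\S4]{LW}, representations form a full subcategory $\MM(\fk,\g)$ of a category of GYD modules, and \eqref{eqn:sigma} becomes
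\[
\sigma(m\ot n)=n\ot m+n_{(0)}\ot m\ast\pi(n_{(1)}),\qquad\text{where }\delta_0(n)=n_{(0)}\ot n_{(1)}.
\]
These maps are invertible, since $\delta_0$ is of square zero. Write $\bpi\colon\fk\to\gL\subseteq\U$ for the map induced by $\pi$.

\begin{theorem}[Exact criterion for Leibniz algebras]\label{thm:Lei}
For a crossed module of Leibniz algebras over any field, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is categorical on $\MM(\fk,\g)$;
\item $\bpi=0$, that is, $\pi(\fk)$ lies in the span of the squares $[g,g]$;
\item all the maps $\sigma_{M,N}$ are flips.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). If (3) holds, endow $M\ot N$ with the Leibniz-rule action and with $\delta_0=0$. The identity associator then gives (1). It remains to show that (1) implies (2).

\smallskip\noindent\textbf{1) Test modules.}
Let $\mathcal T$ be the class of representations with $\delta_0=0$. On $\mathcal T$, the associator is a natural automorphism of the triple tensor product of right $\U$-modules. By the Yoneda lemma, it is the action of an invertible element of $\U^{\ot3}$. By the Poincar\'e-Birkhoff-Witt (PBW) theorem, the associated graded algebra of $\U^{\ot3}$ is a domain. So this element is a scalar.

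Take $L=\U$ with $\delta_0=0$. Take also $V=\kk1\oplus\fk$, with $1\ast g=0$, $\delta_0(1)=0$, and $\delta_0(k)=1\ot k$. Give level $0$ to $L$ and $\kk1$, and level $1$ to $\fk$. Lemma~\ref{l:tri} applies to $\alpha=\alpha_{L,V,V}$. The levels in $L\ot V\ot V$ are $0,1,2$. The map $\sigma_{V,V}$ is the flip on $1\ot V+V\ot1$, and
\[
\sigma_{V,V}(k\ot k')=k'\ot k+1\ot[k,k'].
\]

For any representation $P$, the map $\sigma_{P,L}$ is the flip. Hence
\[
\sigma_{P,L}\sigma_{L,P}=\Id+r_P,\qquad r_P(l\ot p)=l\,\bpi(p_{(1)})\ot p_{(0)}.
\]
Whatever the structure of $P$, one has
\begin{equation}\label{eqn:r}
r_P^2=0\qquad\text{and}\qquad r_P(1\ot P)\subseteq\gL\ot P.
\end{equation}
We will apply this to $P=V\ot V$, with its unknown action and coaction.

\smallskip\noindent\textbf{2) The double braiding.}
Write $\sigma_1$ and $\sigma_2$ for the braidings of the first two and the last two factors of a triple product, with associators inserted where needed. Naturality of $\sigma$ and \eqref{H1} give the braid relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Together with the two hexagons, it yields
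\[
\sigma_{V\ot V,L}\,\sigma_{L,V\ot V}=\sigma_1\sigma_2^2\sigma_1=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2^{-1}
\]
on $L\ot(V\ot V)$. In the last expression $\sigma_2=L\ot\sigma_{V,V}$, and $\sigma_1^2=\Id+\eta$ with $\eta=\alpha(r_V\ot V)\alpha^{-1}$. Putting $\eta'=\sigma_2\eta\sigma_2^{-1}$, we get
\begin{equation}\label{eqn:eta}
r_{V\ot V}=\eta+\eta'+\eta\eta'.
\end{equation}
Let $r_{12}$ and $r_{13}$ be $r_V$ acting on the indicated factors. They lower the level by one. By Lemma~\ref{l:tri} and the formula for $\sigma_{V,V}$, the differences $\eta-r_{12}$ and $\eta'-r_{13}$ lower it by two.

Fix $k\in\fk$, and put $\xi=1\ot k\ot k$. It follows that
\begin{equation}\label{eqn:square}
\eta\eta'(\xi)=\eta'\eta(\xi)=\bpi(k)^2\ot1\ot1,
\end{equation}
and that any product of three maps among $\eta,\eta'$ vanishes. Moreover $\eta^2=(\eta')^2=0$, since $r_V^2=0$.

\smallskip\noindent\textbf{3) Characteristic different from $2$.}
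Squaring \eqref{eqn:eta} and using \eqref{eqn:r} gives $\eta\eta'+\eta'\eta=0$. By \eqref{eqn:square}, $2\bpi(k)^2=0$. As $\U$ is a domain, $\bpi(k)=0$.

\smallskip\noindent\textbf{4) Characteristic $2$.}
Let $\varepsilon\colon L\ot V\ot V\to L$ be the projection onto $L\ot1\ot1$. Then $\varepsilon\sigma_2=\varepsilon$, and
\[
\sigma_2^{-1}(\xi)=\xi-1\ot[k,k]\ot1.
\]
On vectors of level $1$ the map $\eta$ agrees with $r_{12}$. It therefore kills $1\ot[k,k]\ot1$, because $\bpi([k,k])=[\bpi(k),\bpi(k)]=0$. Hence $\varepsilon\eta'(\xi)=\varepsilon\eta(\xi)$. Equations \eqref{eqn:eta} and \eqref{eqn:square} now give
\[
\varepsilon\,r_{V\ot V}(\xi)=2\,\varepsilon\eta(\xi)+\bpi(k)^2=\bpi(k)^2.
\]
The left-hand side lies in $\gL$, by \eqref{eqn:r}. By the PBW theorem, the square in $\U$ of a non-zero element of $\gL$ does not lie in $\gL$. So $\bpi(k)=0$.
\end{proof}

\begin{example}
For a Lie algebra $\g$, the maps $\sigma$ are categorical on $\MM(\fk,\g)$ only when $\pi=0$. In particular they are not categorical for the adjoint crossed module $\Id\colon\g\to\g$ of a non-zero Lie algebra, even an abelian one. This contrasts with crossed modules of groups, whose representations always form a braided tensor category.
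\end{example}

\end{document}
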